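\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\WReach}{\mathrm{WReach}}
\newcommand{\core}{\mathsf{core}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof for strong odd colorings\\ in graph classes of bounded expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilipczuk [Electron.\ J.\ Combin., 2025] showed that for every radius $d$, the graphs of any class of bounded expansion can be properly colored with boundedly many colors so that each color present in a ball of radius $d$ occurs there an odd number of times. We give a short and elementary proof of this theorem. The only result it takes from the literature is that such classes have bounded weak coloring numbers. The proof gives the explicit bound of $(2d+4)^{\wcol_{4d}(G)}$ colors for every graph $G$ and every $d\geq 1$, and a single coloring serves all radii up to $d$. Exponential dependence on the weak coloring number is necessary already for $d=1$.
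\end{abstract}

\section{Introduction}\label{sec:intro}

A vertex coloring of a graph is \emph{proper} if the two ends of each edge get different colors. Let us say that it is \emph{strong odd on} a set of vertices $A$ if every color that occurs in $A$ occurs there an odd number of times. Following Kwon and Park~\cite{KwonP24}, the \emph{strong odd chromatic number} of a graph is the least number of colors in a proper coloring that is strong odd on the open neighborhood of each vertex.

Answering a question from~\cite{KwonP24}, Caro et al.~\cite{CaroPST24} bounded this parameter on planar graphs. Goetze et al.~\cite{GoetzeKKPPU25} then bounded it on all proper minor-closed classes, and asked about classes of bounded expansion. Their question was settled by Pilipczuk~\cite{Pilipczuk25}.

\begin{theorem}[\cite{Pilipczuk25}]\label{thm:be}
On each graph class of bounded expansion, the strong odd chromatic number is bounded by a constant.
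\end{theorem}

The main theorem of~\cite{Pilipczuk25} is more general, as it allows balls of arbitrary fixed radius.

\begin{restatable}[\cite{Pilipczuk25}]{theorem}{mainthm}\label{thm:main}
For each graph class $\Cc$ of bounded expansion and each $d\in\N$ there is $c\in\N$ such that every $G\in\Cc$ has a proper coloring with at most $c$ colors that is strong odd on every ball of radius $d$.
\end{restatable}

\cref{thm:be} is a consequence of the case $d=1$: in a proper coloring, removing the center from a ball of radius $1$ removes one color altogether and does not affect the others.

The proof in~\cite{Pilipczuk25}, which is the only one we know of, goes through a theorem on abstract set systems. It uses a duality theorem of Ding, Seymour, and Winkler~\cite{DingSW94}, bounds on the semi-ladder index and the 2VC dimension of systems of balls, the monadic dependence of sparse classes, and the low shrubdepth colorings of their first-order transductions~\cite{GajarskyKNMPST20}. The resulting number of colors is a tower of exponentials whose height is the semi-ladder index.

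\medskip

In this paper we prove \cref{thm:main} without any of these tools. We establish the following bound in terms of the weak coloring numbers $\wcol_r$, whose definition is recalled in \cref{sec:prelims}.

\begin{restatable}{theorem}{wcolthm}\label{thm:wcol}
Let $G$ be a graph, let $d\geq 1$ be an integer, and let $p=\wcol_{4d}(G)$. Then $G$ has a proper coloring with at most $(2d+4)^p$ colors that is strong odd on every ball of radius at most $d$.
\end{restatable}

The proof has two steps. In \cref{sec:types} we sort the vertices into at most $(d+2)^p$ types. We show that a set of vertices of one type can be split so that each ball contains the whole set or meets at most one part, and that repeated splitting reaches singletons within $p$ rounds. In \cref{sec:proof} we undo the splits one round at a time, and each round at most doubles the number of colors.

Several ingredients come from earlier work. Classifying vertices by the labels of, and the distances to, their weakly reachable vertices is a technique of van den Heuvel, Kierstead, and Quiroz~\cite{HeuvelKQ19}. The closest argument to ours is that of Ne\v{s}et\v{r}il et al.~\cite[Theorem~10]{NesetrilMPZ20}, who use such types to bound the subchromatic number of graph powers. The same paper also groups vertices by their smallest weakly reachable vertex, and our splitting step is an iterated form of this. Nested families of a similar kind were obtained from centered colorings by Reidl et al.~\cite{ReidlSS19}. From~\cite{Pilipczuk25} we take the idea of requiring, in the induction, that the coloring be strong odd on the whole set too, and that of dividing an even number of parts into two odd groups. We make this division for each color separately, which avoids the tower.

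\section{Preliminaries}\label{sec:prelims}

We write $\N=\{0,1,2,\ldots\}$ and $[p]=\{1,\ldots,p\}$.

\paragraph*{Graphs.} Graphs are finite and simple. The length of a path or a walk is its number of edges, and $\dist(u,v)$ is the least length of a path from $u$ to $v$. The \emph{ball} with center $u$ and radius $r$ is the set $\{v\colon \dist(u,v)\leq r\}$. A \emph{depth-$r$ minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. A class has \emph{bounded expansion} if, for each $r\in\N$, the depth-$r$ minors of its members have bounded average degree; see~\cite{sparsity}.

\paragraph*{Weak coloring numbers.} Let the vertices of $G$ be linearly ordered. A vertex $w$ is \emph{weakly $r$-reachable} from $v$ if it is the smallest vertex of some path of length at most $r$ from $v$ to $w$. Allowing walks in place of paths gives the same notion. The set of all such $w$ is denoted by $\WReach_r[v]$, and its largest element is $v$ itself. The \emph{weak $r$-coloring number} $\wcol_r(G)$, introduced by Kierstead and Yang~\cite{KiersteadY03}, is the minimum of $\max_v|\WReach_r[v]|$ over all linear orders. The following standard fact is the only external result in our proof.

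\begin{theorem}[Zhu~\cite{Zhu09}]\label{thm:zhu}
If a class $\Cc$ has bounded expansion, then for each $r\in\N$ there is $p\in\N$ such that $\wcol_r(G)\leq p$ for all $G\in\Cc$.
\end{theorem}

\section{Types and cores}\label{sec:types}

Throughout this section, $G$, $d$, and $p$ are as in \cref{thm:wcol}, and a \emph{ball} means a ball of radius at most $d$. Order the vertices so that $|\WReach_{4d}[v]|\leq p$ for every $v$. Going through them in increasing order, give each vertex $v$ a \emph{label} $\lambda(v)\in[p]$ different from the labels of the other vertices of $\WReach_{4d}[v]$. Then we have the following.
\begin{enumerate}[label=$(\star)$]
\item\label{star} If a walk of length at most $4d$ joins two distinct vertices with the same label, then it visits a vertex smaller than both of them.
\end{enumerate}
Indeed, otherwise the smaller end would be weakly $4d$-reachable from the larger one.

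\paragraph*{Types.} Write $W(v)\coloneqq\WReach_d[v]$. The vertices of $W(v)$ have distinct labels by \ref{star}, because any two of them are joined, through $v$, by a walk of length at most $2d$ with no vertex smaller than both. So we may define the \emph{type} of $v$ as the partial function from $[p]$ to $\{0,\ldots,d\}$ given by
\[
\lambda(w)\ \longmapsto\ \dist(v,w)\qquad\text{for } w\in W(v).
\]
There are at most $(d+2)^p$ types. If $v$ and $v'$ have the same type, then:
\begin{enumerate}[label=(T\arabic*),itemsep=1pt]
\item\label{T1} $\lambda(v)=\lambda(v')$, since this is the only label mapped to $0$;
\item\label{T2} the same labels occur in $W(v)$ and in $W(v')$; and
\item\label{T3} $\dist(v,w)=\dist(v',w)$ for every $w\in W(v)\cap W(v')$.
\end{enumerate}

\paragraph*{Cores.} A nonempty set of vertices $X$ is \emph{homogeneous} if all its elements have the same type. Its \emph{core} is the set
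\[
\core(X)\coloneqq\bigcap_{v\in X}W(v),
\]
which has at most $p$ elements. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:split}
Every homogeneous set $X$ with $|X|\geq2$ can be partitioned so that each part has a strictly larger core than $X$, and each ball contains $X$ or meets at most one part.
\end{lemma}
\begin{proof}
Let $K\coloneqq\core(X)$. No $v\in X$ lies in $K$, since otherwise, for any other $v'\in X$, the set $W(v')$ would contain both $v$ and $v'$, which have the same label by \ref{T1}. Hence we may define
\[
\mu(v)\coloneqq\min\,(W(v)\setminus K)\qquad\text{for } v\in X.
\]
Partition $X$ according to the value of $\mu$. The core of each part contains $K$ and also the common value of $\mu$, so it is strictly larger than $K$.

Suppose that a ball with center $u$ meets two parts, so it contains some $x,y\in X$ with $\mu(x)<\mu(y)$. Let $a\coloneqq\mu(x)$. As $a\notin K$ and $a<\mu(y)$, we have $a\notin W(y)$. So by \ref{T2}, there is a vertex $b\in W(y)$ with $\lambda(b)=\lambda(a)$ and $b\neq a$. Consider a walk
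\[
a\ \rightsquigarrow\ x\ \rightsquigarrow\ u\ \rightsquigarrow\ y\ \rightsquigarrow\ b
\]
whose two outer legs witness $a\in W(x)$ and $b\in W(y)$, and whose two inner legs are shortest paths. Each leg has length at most $d$, so by \ref{star}, the smallest vertex $w$ of the walk is smaller than both $a$ and $b$. Thus $w$ is not on an outer leg, and it lies on the inner leg between $u$ and $v$ for some $v\in\{x,y\}$. The portion of this leg between $v$ and $w$ shows that $w\in W(v)$. Since $w<a\leq\mu(v)$, it follows that $w\in K$. Now by \ref{T3}, every $z\in X$ satisfies
\[
\dist(u,z)\leq\dist(u,w)+\dist(w,z)=\dist(u,w)+\dist(w,v)=\dist(u,v).
\]
As the ball contains $v$, it contains all of $X$.
\end{proof}

\section{Main proof}\label{sec:proof}

It remains to take care of parity. Fix a family of sets $\Ff$. As in~\cite{Pilipczuk25}, a coloring of a finite set $X$ is called \emph{totally strong odd} if it is strong odd on $X$ and on $X\cap F$ for every $F\in\Ff$.

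\begin{lemma}\label{lem:glue}
Suppose $X$ is partitioned so that each $F\in\Ff$ contains $X$ or meets at most one part. If every part has a totally strong odd coloring with at most $k$ colors, then $X$ has one with at most $2k$ colors.
\end{lemma}
\begin{proof}
Color every part in a totally strong odd way, using the same palette $[k]$. For each $i\in[k]$ that occurs in a positive even number of parts, pick one of these parts and replace $i$ by $k+i$ throughout it. Within a part we have only renamed colors, so each part is still colored in a totally strong odd way. Every color in use now occurs in an odd number of parts, and an odd number of times in each of them. Hence the coloring is strong odd on $X$. This suffices, because for $F\in\Ff$ the set $X\cap F$ equals either $X$ or $Y\cap F$ for a single part $Y$.
\end{proof}

The two lemmas combine to give \cref{thm:wcol}, which we restate.

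\wcolthm*
\begin{proof}
We use the notation of \cref{sec:types}, and let $\Ff$ be the family of all balls of radius at most~$d$. We show by induction on $j\coloneqq p-|\core(X)|\geq 0$ that every homogeneous set $X$ has a totally strong odd coloring with at most $2^j$ colors. If $|X|=1$, one color is enough. Otherwise, partition $X$ by \cref{lem:split}. The parts are homogeneous and have larger cores, so $j\geq1$ and, by induction, $2^{j-1}$ colors suffice for each part. Then $2^j$ colors suffice for $X$ by \cref{lem:glue}.

For each type that occurs in $G$, color the set of all vertices of this type in this way, using disjoint palettes for different types. This takes at most $(d+2)^p\cdot 2^p=(2d+4)^p$ colors, and the resulting coloring is strong odd on every ball in $\Ff$. It is also proper, since adjacent vertices have different labels by \ref{star}, and therefore different types by \ref{T1}.
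\end{proof}

Pilipczuk's theorem now follows.

\mainthm*
\begin{proof}
Let $d'\coloneqq\max(d,1)$. By \cref{thm:zhu}, there is $p\in\N$ with $\wcol_{4d'}(G)\leq p$ for all $G\in\Cc$. By \cref{thm:wcol} applied with $d'$, we may take $c\coloneqq(2d'+4)^p$.
\end{proof}

\section{Conclusions}

We have derived \cref{thm:main} directly from the boundedness of weak coloring numbers. Parity played a role only in \cref{lem:glue}, so the variant noted in~\cite{Pilipczuk25}, where ``odd'' is replaced by ``congruent to $1$ modulo $m$'' for a fixed $m\geq 2$, follows in the same way. If a color occurs in $n\geq1$ parts, pick $(n-1)\bmod m$ of them and replace it in each by a separate new color. Then $2k$ becomes $mk$ in \cref{lem:glue}, and the bound in \cref{thm:wcol} becomes $(m(d+2))^p$.

Our proof bypasses the auxiliary theorem on set systems~\cite[Theorem~1.3]{Pilipczuk25} and does not reprove it. Still, \cref{lem:glue} improves the bound there. The induction step of that theorem divides the universe into $k$ classes, and each class into clusters of smaller semi-ladder index, so that every set meets at most one cluster per class. Applying \cref{lem:glue} to each class turns the tower recursion for the number of colors into $f(\ell)=2k\cdot f(\ell-1)$, where $\ell$ is the semi-ladder index.

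Finally, the bound in \cref{thm:wcol} has to be exponential in $p$. Let $G_h$ be the graph on the nodes of the complete binary tree of height $h\geq1$ whose edges join each leaf to its proper ancestors. Goetze et al.~\cite{GoetzeKKPPU25} showed that its strong odd chromatic number exceeds $2^h$. If the nodes are ordered by depth, then only a node itself and its ancestors can be weakly reachable from it, so $\wcol_r(G_h)\leq h+1$ for all $r$. Hence for every $p\geq2$, the largest strong odd chromatic number of a graph with $\wcol_4\leq p$ lies between $2^{p-1}$ and $6^p$. We do not know the right base of the exponent.

\end{document}
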